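# Collapse of a Bose-Einstein Condensate at the Critical Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spherically trapped Bose-Einstein condensate with attractive interaction collapses when its particle number $N$ exceeds the static critical number $N_c$, however small the excess. Our method is a virial identity for the nonlinear Schrödinger equation, in which the weight $r^2$ is replaced by one built from the soft mode of the critical state. For $N$ slightly above $N_c$, every spherically symmetric state whose value of $H-\mu_cN$ is at most that of the critical state reaches infinite density, within a time bounded by a constant times $(N-N_c)^{-1/4}$. For any $N>N_c$, collapse follows from $NH\le N_cH_c$. No numerical solution of a differential equation is used.

## I. Introduction and Summary

Condensates of $^7$Li and $^{85}$Rb with negative scattering length survive in a trap only up to a critical particle number [1,2]. In mean-field theory they obey the nonlinear Schrödinger equation (NLSE)

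$$i\hbar\frac{\partial\psi}{\partial t}=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac12m\omega^2r^2-\frac{4\pi\hbar^2|a|}{m}|\psi|^2\Big]\psi ,$$

which conserves the particle number $N$ and the energy $H$. Numerical work shows that the stable nodeless state merges with an unstable one at $N_c\approx0.575\,d_0/|a|$, where $d_0=\sqrt{\hbar/m\omega}$ [3–5]. Eleftheriou and Huang [6] integrated the spherically symmetric NLSE. They found collapse above essentially this number, with an onset time that diverges as $N\to N_c$.

That stationary states cease to exist does not prove that the density diverges, since the condensate might merely oscillate. The known proofs of collapse use the virial identity for $\langle r^2\rangle$ [7–9]. Lushnikov's criterion, for example, is $H\le\frac{\sqrt5}{2}N\hbar\omega$ [8], and the critical state has higher energy. Fukuizumi and Ohta [10] proved instability far along the unstable branch. Ohta [11] proved collapse near those stationary states whose energy has nonpositive second derivative under dilation. The critical state is not among them, because it is a strict local minimum under dilation.

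In the present work we close this gap for spherically symmetric states. We consider any such initial state with $\psi$, $\nabla\psi$ and $r\psi$ square integrable. We say that it *collapses* if the solution exists only on a bounded time interval, at both ends of which $\sup|\psi|\to\infty$.

Along the nodeless branch, $N$ has a single stationary point, a maximum $N_c$. This is a by-product of the argument, and makes $N_c$ unambiguous. Let $H_c$ and $\mu_c$ be the energy and chemical potential there. Our results are as follows.

**(A)** There are absolute constants $\delta,C_0>0$ such that every state with

$$N_c<N\le(1+\delta)N_c,\qquad H-\mu_cN\le H_c-\mu_cN_c$$

collapses, and its lifetime is at most

$$\frac{C_0}{\omega}\Big(\frac N{N_c}-1\Big)^{-1/4}.$$

This includes the critical wave function itself, renormalized to $N$ atoms.

**(B)** For any $N>N_c$, every state with $NH\le N_cH_c$ collapses. So does every state with $N=N_c$ and $H<H_c$.

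For each $N<N_c$ there is a stable stationary state with $NH<N_cH_c$. Thus $N_c$ is the exact threshold for collapse. We do not treat nonspherical states, states of higher energy, or gain and loss, and we do not compute $\delta$ and $C_0$.

General weights in the virial identity are a standard device [12]. What is new here is the choice of the weight, and the proof that it works at all amplitudes.

## II. Virial and Collapse

We measure length in units of $d_0$ and time in units of $2/\omega$, and put $\psi=u/(r\sqrt{8\pi|a|})$. Then

$$iu_t=-u''+r^2u-\frac{|u|^2u}{r^2},\qquad u(0)=0 .$$

Primes denote $\partial/\partial r$, and unmarked integrals are over $0<r<\infty$ with measure $dr$. The conserved quantities are

$$M=\int|u|^2=\frac{2N|a|}{d_0},\qquad E=\int\Big(|u'|^2+r^2|u|^2-\frac{|u|^4}{2r^2}\Big),$$

with $H/N=\frac12\hbar\omega\,E/M$. We use three known facts.

1. The initial value problem has a unique maximal solution. At a finite end of its time interval, $\int(|u'|^2+r^2|u|^2)\to\infty$ [13].

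2. For each $\mu<3$ there is exactly one positive decaying solution of $-v''+(r^2-\mu)v=v^3/r^2$ with $v(0)=0$ [14]. It minimizes
$$\Big[\int|u'|^2+(r^2-\mu)|u|^2\Big]^2\Big/\int\frac{|u|^4}{r^2}.$$
Hence $\rho=v^2/r^2$ is decreasing, and $L=-\partial_r^2+r^2-\mu-3\rho$ has one negative eigenvalue. Zero is not an eigenvalue [15], so $v$ is smooth in $\mu$.

3. Where $dM/d\mu<0$, the state is orbitally stable under spherical perturbations [16]. Where $dM/d\mu=0$, we have $L\ge0$ on functions orthogonal to $v$ [17].

Until Sec. VI, $\mu$ is any point with $dM/d\mu=0$. The mass and energy there are denoted by $n$ and $E_c$. We put

$$Q=v^2,\qquad z=\frac{v'}{v},\qquad\langle g\rangle=\frac1n\int Qg,\qquad\mathcal Lg=\frac{L(gv)}{v}=-\frac{(Qg')'}{Q}-2\rho g .$$

The soft mode $h=-\partial_\mu v/v$ satisfies

$$\mathcal Lh=-1,\qquad\langle h\rangle=0. \tag{1}$$

We describe it as a displacement field $\xi$, with divergence $\sigma$:

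$$\xi=\frac2Q\int_0^rQh,\qquad\sigma=\xi'+\frac{2\xi}{r}.$$

Since $hv=\xi v'+\frac12\xi'v$, Eq. (1) becomes

$$\tfrac12\xi'''+2z\xi''+(2r^2-2\mu-\rho)\xi'+2(r^2+\rho)\frac{\xi}{r}=1. \tag{2}$$

Let $I(t)=\int\phi|u|^2$, where $\phi=\int_0^r\xi$. We shall see that $\xi'$ and $\sigma$ are bounded and $\xi'''=O(1+r^2)$. The virial identity therefore holds:

$$\frac12\frac{d^2I}{dt^2}=\mathcal F[u]\equiv\int\Big[2\xi'|u'|^2-\big(\tfrac12\xi'''+2r\xi\big)|u|^2-\frac{\sigma|u|^4}{2r^2}\Big].$$

Put $u=vf$ and integrate by parts. By (2), the terms linear in $|u|^2$ add up to $-M$, and the constant term is fixed by $\mathcal F[v]=0$. This gives the first of two exact formulas:

$$\mathcal F=2\int\xi'Q|f'|^2-\int\sigma\frac{(|u|^2-Q)^2}{2r^2}-(M-n), \tag{3}$$

$$\mathcal D\equiv E-E_c-\mu(M-n)=\int Q|f'|^2-\int\frac{(|u|^2-Q)^2}{2r^2}. \tag{4}$$

With the usual weight $r^2$, Eq. (3) would contain a linear term of indefinite sign. The soft mode removes it.

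Put $\bar q=M/n$ and $m(r)=\int_0^r(|u|^2-\bar qQ)$. Our main task is to find constants $C,C_1,\eta>0$ such that

$$\mathcal F\le C\mathcal D-(M-n)+C_1(M-n)^2-\eta\int m^2\qquad\text{whenever }|\bar q-1|\le10^{-3}. \tag{5}$$

No closeness of $u$ to $v$ is assumed. For $M$ slightly above $n$ and $\mathcal D\le0$, this drives the positive quantity $I$ to zero. The proof occupies Secs. III–V, whose numerical steps need only a calculator.

## III. Stationary State

We use the variables

$$s=r^2,\qquad x=1-rz,\qquad Y=\frac xs,\qquad P=Y-1,\qquad\Pi=x-s=sP,\qquad\epsilon=3-\mu .$$

A subscript $s$ means $d/ds$, so that $\rho_s=-Y\rho$. Scaling gives

$$\mathcal L1=-2\rho,\qquad\mathcal L(1-x)=2\mu-4s. \tag{6}$$

### A. Averages

Let $e_1=n^{-1}\int v'^2$, $e_2=\langle s\rangle$ and $p=\langle\rho\rangle$. The stationary equation, the virial theorem and the uncertainty principle give

$$e_1+e_2-\mu=p,\qquad e_1-e_2=\tfrac34p,\qquad e_1e_2\ge\tfrac94 .$$

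Hence $p=8e_2-4\mu$ and $e_1=7e_2-3\mu$.

Define $\alpha>1$ by $2\mu=7/\alpha-\alpha$. These relations imply $e_2\ge3/2\alpha$ and $p\ge p_\alpha\equiv2(\alpha-1/\alpha)$. The trial function $re^{-\alpha r^2/2}$ in fact 2 gives $np\le\sqrt{\pi/2}\,\alpha^{-3/2}p_\alpha^2$. We thus recover the Gaussian estimate [18]:

$$n\le\sqrt{2\pi}\,(\alpha^{-1/2}-\alpha^{-5/2})<1.3411. \tag{7}$$

This holds at every $\mu$, and shows that the mass tends to zero at both ends of the branch.

Integration by parts gives $\langle x\rangle=\frac32$, $\langle sx\rangle=\frac52e_2$ and $\langle\rho x\rangle=\frac34p$. Fact 3 applies to $g=\frac32-x$, so $\langle g\mathcal Lg\rangle=3\mu-2e_2\ge0$. The inequality is strict because $\mathcal Lg$ is not constant, which is the stability under dilation mentioned earlier. It follows that $e_1\le5e_2$, and therefore

$$e_2\ge\frac3{2\sqrt5},\qquad\mu\ge\frac1{\sqrt5},\qquad\epsilon<2.553. \tag{8}$$

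### B. Shape

The stationary equation takes the equivalent forms

$$2sP_s+3P=sP^2+2sP+\rho-\epsilon,\qquad2s\Pi_s=\Pi(\Pi-1)+s(2\Pi-\epsilon)+Q. \tag{9}$$

The function $r^2ve^{-s/2}P$ vanishes at both ends, and its derivative has the sign of the decreasing function $\rho-\epsilon$. Hence $P>0$. If $\Pi$ ever exceeded $\max(1,\epsilon/2)$, the second equation would make it diverge at finite $s$. Thus

$$0<\Pi<1.2765. \tag{10}$$

Differentiating (9) gives

$$2sP_{ss}+[5-2s(1+P)]P_s=(1+P)\Big[1+P-\frac1{1+P}-\rho\Big].$$

The last bracket increases as long as $P_s\ge0$. It is nonnegative at the first point where $P_s\ge0$. From such a point on, $P$ would increase forever, contradicting (10). So $P_s<0$, and $\rho$ is log-convex in $s$:

$$\rho(\tilde s)\ge\rho(s)\,e^{-Y(s)(\tilde s-s)}\qquad\text{for all }\tilde s\ge0. \tag{11}$$

Now put $w=1/P$ and $K=w_s>0$. Eliminating $\rho$, we obtain

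$$2sK_s=\Phi\equiv2-5K+(4K^2-1)\Pi+w(1+\epsilon-3\Pi)+w^2(\epsilon-2\Pi). \tag{12}$$

We claim that

$$K>\tfrac12,\qquad w>\bar w\equiv0.215+0.625\,s. \tag{13}$$

For the first bound, write $\Phi=(K-\frac12)[(4K+2)\Pi-5]+G-\frac12$, where $G=(1+\epsilon)w+\epsilon w^2-3s-2sw$. At the first point where $K\le\frac12$, we have $G\le\frac12$. As long as both inequalities hold,

$$G_s=K(1+\epsilon+2\epsilon w-2s)-3-2w\le\max\Big\{-3-2w,\ \frac{\epsilon-5}2+(\epsilon-2)w-s\Big\}<0 .$$

The last step is clear for $\epsilon\le2$. For $\epsilon>2$ it follows because $G\le\frac12$ forces $s\ge w-\frac16$. Both inequalities therefore persist. Then $\liminf\Pi=\liminf s/w\ge2$, contradicting (10).

For the second bound, we show that $\Phi<0$ whenever $K=\frac58$ and $w\le\bar w$. Replacing $\epsilon$ by $2.553$ increases $\Phi$ and makes it convex in $w$ at fixed $\Pi$. With $j=1-\frac58\Pi\in(0,1)$, the condition $w\le\bar w$ reads $w\le0.215/j$. At $w=0$ we have $\Phi<0$. At $w=0.215/j$,

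$$-j^2\Phi\ge0.9j^3-0.807j^2+0.12j+0.0299>(j-0.51)^2(0.9j+0.111)\ge0 .$$

At the first point where $w\le\bar w$, we have $K\le\frac58$ (at $s=0$, use $\Phi=0$). Afterwards $K$ cannot cross $\frac58$ upwards. Then $\liminf\Pi\ge1.6$, again contradicting (10).

Thus $Y<\bar Y\equiv1+1/\bar w$. We record four consequences:

- $\rho(0)+\mu=3Y(0)<16.954$.
- $x<\frac32$ for $s\le\frac12$.
- $x\ge1.28$ implies $s>0.4$ and $Y<3.16$.
- The tangent to the concave function $s/\bar w$ at $s=1$ gives $x\le0.886+1.305s$. By the Schwarz inequality, $x^2<2+3s$... more precisely,

$$x^2\le\Big(\frac{0.886^2}{2}+\frac{1.305^2}{3}\Big)(2+3s^2)<2+3s^2. \tag{14}$$

Only the form (14) will be used.

### C. Curvature

Let $\Omega=-z'$. The stationary equation gives $(Q\Omega)'=-Q(2r-\rho')$, so

$$\Omega=\frac\rho2+\frac1Q\int_r^\infty r\rho^2+T,\qquad T=\frac1Q\int_r^\infty2rQ .$$

By (11), the middle term is at least $\rho/4x$, and $T\ge s(1+x)/x^2$. By (10) and Jensen's inequality, we also have

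$$T\ge\int_0^\infty e^{-\tau}(1+\tau/s)^{-0.28}d\tau\ge(1+1/s)^{-0.28}.$$

Integrating (11) over all radii and using (7) gives

$$\frac1Q\ge\frac{\sqrt\pi}{4n}\,r\,e^xx^{-3/2}\ge0.806\,r. \tag{15}$$

The constant improves to $1.018$ for $x\ge\frac52$.

Put $k(s)=\sqrt s\,(1+1/s)^{-0.28}$. For $x\le\frac52$ these estimates give

$$\Omega/Q\ge0.806\,k+0.6/s .$$

For $x\ge\frac52$ they give $1.018\,k+0.5/s$, which is larger, because then $s>1.22$.

On $s>1/2.07$, the function $sk/(2.07s-1)$ has its minimum at the positive root $s\approx1.2572$ of $1.035s^2+0.1146s-1.78$. The minimum exceeds $0.746>0.6/0.806$. Hence

$$\Omega\ge1.242\,Q\qquad\text{for all }r. \tag{16}$$

Since $rx'=x-1+s\Omega$, we also have

$$rx'\ge x-1+\frac{s^2(1+x)}{x^2}+Q\Big(\frac12+\frac1{4x}\Big). \tag{17}$$

For $s\ge\frac13$, the terms without $Q$ have a nonnegative sum, since $s^2(1+x)\ge\frac4{27}\ge x^2(1-x)$. For $s\le\frac13$, we integrate (6):

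$$Q\,rx'=\frac{Q^2}2+\frac r2\int_0^r\rho Q+r\int_0^rQ(2\mu-4s).$$

Because $\rho$ decreases, the second term is at least $Q^2/6$. The third is at least $r(2\mu-\frac{12}5s)\int_0^rQ$, which is positive by (8). Altogether,

$$x'>0\ \text{ for all }r>0,\qquad rx'\ge\tfrac23Q\ \text{ for }s\le\tfrac12. \tag{18}$$

### D. Enclosed mass

Define

$$\ell=\frac1{rQ}\int_0^rQ,\qquad\Lambda=x\ell .$$

Then $\ell(0)=\frac13$ and $r\ell'=1+(2x-3)\ell$. Since $rQ=\int_0^rQ(3-2x)$ and $x$ increases, we have $\ell'\ge0$. So $\Lambda$ increases. We claim that

$$\Lambda\le s(1.9+1.1s^2)\ \text{ for }s\le\tfrac12,\qquad\frac{\Lambda}{se^s}\ \text{ is nonincreasing}. \tag{19}$$

For the first statement, take $\bar\ell=(1.9+1.1s^2)/\bar Y$, which starts above $\frac13$. Expanding polynomials, we find for $s\le\frac12$

$$(1+\bar w)^2\big[r\bar\ell'-1-(2s\bar Y-3)\bar\ell\big]\ge0.012+0.34s-1.924s^2+3.524s^3-0.334s^4-0.86s^5 .$$

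The right side exceeds $s(0.34-1.924s+3.14s^2)\ge0$. Hence $\ell\le\bar\ell$, and $\Lambda\le s\bar Y\bar\ell$.

For the second statement, $K>\frac12$ gives $rx'\le2x-\Pi^2$. It therefore suffices to show that $1/\ell\le X$, where

$$X=3-2\Pi+\frac{\Pi^2}x=3-x+\frac{s^2}x .$$

By (11), $3\ell\ge S\equiv1+\frac25x+\frac4{35}x^2+\frac8{315}x^3$. We need $XS\ge3$, and there are three cases.

- For $x\le1.28$, use $X\ge3-x$.
- For $1.28\le x\le1.9$, use $Y<3.16$, which gives $X\ge3-0.9x$.
- For $x\ge1.9$, use (10), which gives $X\ge0.44+1.638/x$.

In the first two cases, the resulting lower bound on $(XS-3)/x$ is decreasing, and exceeds $0.01$ at the right end. In the third, the lower bound on $XS$ is increasing, and exceeds $3.05$ at $x=1.9$.

## IV. Soft Mode

For large $r$ we have $\mathcal Lr^{1/4}\ge\frac14r^{1/4}$, so the maximum principle gives $h=O(r^{1/4})$. Consequently

$$h'=-\frac1Q\int_r^\infty Q(1-2\rho h)=O(1/r),\qquad\xi=-\frac2Q\int_r^\infty Qh=O(r^{-3/4}).$$

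In particular, $h'<0$ at large $r$, and $\xi$ is square integrable.

### A. Monotonicity

Write $h=h_1-h_2$, where $h_1$ and $h_2$ are nonincreasing, have zero mean, and satisfy $h_1'h_2'=0$. Each is a positive superposition of the steps $1_{r<a}-F_a$, with $F_a=\langle1_{r<a}\rangle$. Because $\rho$ decreases, for $a\le b$ we have

$$\langle\rho\,(1_{r<a}-F_a)(1_{r<b}-F_b)\rangle\ge\rho(a)F_a(1-F_b)^2>0 .$$

We know that $\langle h\mathcal Lh\rangle=0$. If $h_2\ne0$, the quadratic form of $\mathcal L$ would take the negative value $-8\langle\rho h_1h_2\rangle$ on $h_1+h_2$. This contradicts fact 3, so $h'\le0$.

### B. Convexity

We next show that $h$ is a convex function of $x$. Put

$$c=-h'/x'\ge0,\qquad\Delta=h+c(x-1),\qquad J=-Qx'^2c',\qquad\Gamma=Y\rho\Delta-2c .$$

Then $c\to0$ at infinity, and (1) and (6) give

$$-c'x'=1+2\mu c-4cs-2\rho\Delta,\qquad\Delta'=(x-1)c',\qquad J'=4rQx'\,\Gamma. \tag{20}$$

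Also, $J$ vanishes at $0$ and at $\infty$. A zero of $c$ at $r>0$ would have $c'=0$ and $2\rho h=1$, hence $\Gamma>0$ and $c''<0$. This is impossible, so $c>0$ for $r>0$.

We claim that $\Gamma'<0$ at any point where $\Gamma=0$ and $c'\ge0$. We have

$$\Gamma'=(Y\rho)'\Delta+c'[Y\rho(x-1)-2].$$

The first term is at most $-4rYc$, since $Y$ decreases and $Y\rho\Delta=2c$. This proves the claim if the bracket is nonpositive.

If the bracket is positive, then $x>1$, and (20) gives $c'\le4c(1/Y+s)/x'$. It then suffices to show that

$$Q(x^2-1)-\frac{2s^2(1+x)}x<x\,rx' .$$

By (17), this follows from

$$Q\big(x^2-1-\tfrac12x\big)<x(x-1)+3s^2 .$$

For $x\le1.28$ the left side is negative. For $x>1.28$ we have $s>0.4$, so $Q<2$ by (15), and the inequality follows from (14).

Now suppose that $J<0$ on some maximal interval. Then $\Gamma<0$ at some point of it. By the claim, $\Gamma$ stays negative from that point to the end of the interval. So $J$ cannot return to zero, a contradiction. Hence $c'\le0$.

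### C. Decomposition

The measure $d\nu=-dc$ is therefore positive, with total mass $c_0=c(0)$. We can write $h=\int h_R\,d\nu(R)$, where

$$h_R=(x(R)-x)_+-\tfrac12B_R,\qquad B_R=2\langle(x(R)-x)_+\rangle .$$

Put $A_R=2\langle(x-x(R))_+\rangle$. Then $h_R\ge\frac32-x-\frac12A_R$, with equality for $r\le R$. The displacement belonging to $h_R$ is

$$\xi_R=r(1-A_R\ell)\quad(r\le R),\qquad\xi_R=\frac{B_R}Q\int_r^\infty Q\quad(r\ge R).$$

It is nonnegative, and at least $r(1-A_R\ell)$ everywhere. Its slope at the origin is $\kappa_R=1-A_R/3>0$, and its divergence is $\sigma_R=2h_R+2x\xi_R/r$.

For $r\le R$, we find

$$\sigma_R=3\kappa_R-2A_R\Lambda,\qquad\kappa_R-\xi_R'=A_R\big(\tfrac23\Lambda+\tfrac23r\ell'\big)\ge\tfrac23A_R\Lambda .$$

For $r\ge R$, we still have $\sigma_R\ge3\kappa_R-2A_R\Lambda$. We also have $\xi_R'\le0$, because $\Omega>0$ makes $Q$ log-concave. Finally $\sigma_R\ge0$, because (11) gives $\int_r^\infty Q\ge rQ/2x$.

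Thus, with $\beta_R=\min(2A_R\Lambda,3\kappa_R)$, we have everywhere

$$\sigma_R\ge3\kappa_R-\beta_R,\qquad\xi_R'\le\kappa_R-\tfrac13\beta_R .$$

Here we used that $\Lambda$ increases and $\sigma_R(R)\ge0$, so that $\beta_R=2A_R\Lambda$ for $r\le R$.

We integrate over $R$. With $h_0=h(0)$, $\kappa=\frac23h_0$ and $\beta=\kappa^{-1}\int\beta_R\,d\nu$, this gives

$$\sigma\ge\kappa(3-\beta),\qquad\xi'\le\kappa\big(1-\tfrac13\beta\big). \tag{21}$$

The function $\beta$ is nondecreasing, $\beta/\Lambda$ is nonincreasing, and $0<\beta\le3$.

It follows that $0\le\xi\le\kappa r$, and that $\xi'$ and $\sigma$ are bounded. Differentiating $\xi'=2h-2z\xi$ gives $\xi''=O(1+r)$, and then (2) gives $\xi'''=O(1+r^2)$. These are the bounds used in Sec. II.

We also need the initial slope of $\beta$ as a function of $\Lambda$. Averaging (1) gives $\langle\rho h\rangle=\frac12$. By convexity $h\ge h_0-c_0x$, so $1\ge2p(h_0-\frac34c_0)$. At the origin, (20) reads $1+2\mu c_0=2\rho(0)(h_0-c_0)$. Combining the two, and using $\mu+p=e_1+e_2$ and (8), we get

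$$\frac{h_0-c_0}{c_0}\ge\frac{\mu+p/4}{\rho(0)-p}\ge\frac{2e_2}{16.954-e_2-9/(4e_2)}>0.1037 .$$

Since $\int A_R\,d\nu=3c_0-2h_0$, we conclude that

$$\beta\le2.155\,\Lambda. \tag{22}$$

## V. Virial Inequality

We take $C=2.42\,\kappa$. By (3), (4) and (21), we have $C\mathcal D-\mathcal F-(M-n)\ge\kappa\mathcal E$, where

$$\mathcal E=\int\big(0.42+\tfrac23\beta\big)Q|f'|^2-\int(\beta-0.58)\frac{(|u|^2-Q)^2}{2r^2}.$$

To bound $\mathcal E$ from below, we first replace its coefficients by simpler ones. Put

$$r_1=1/\sqrt2,\qquad\chi=\min(r/r_1,1),\qquad\beta_1=\beta(r_1),$$

$$a(\beta)=\min\big(0.42+\tfrac23\beta,\ 0.756+0.4\beta\big),\qquad a_0=a(\beta_1),\qquad\gamma_0=2.48\,a_0 .$$

We claim that, for some $\eta_0>0$,

$$0.42+\tfrac23\beta\ge a_0\chi^2,\qquad\frac{\beta-0.58}{r^2}\le\gamma_0\chi-\eta_0. \tag{23}$$

The first inequality is clear for $r\ge r_1$. For $r\le r_1$, put $y=\chi^2$. By (19), $\beta/\beta_1\ge ye^{-(1-y)/2}$, which is at least both $y(1+y)/2$ and $0.6y$. Split $\frac23\beta_1=j_1+j_2$ with $j_1=\min(\frac23\beta_1,0.84)$. Then

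$$0.42+\tfrac23\beta\ge0.42+\tfrac12j_1y(1+y)+0.6j_2y\ge(0.42+j_1+0.6j_2)\,y=a_0y .$$

For the second inequality, consider first $r\ge r_1$. By (19), $\beta\le\min(3,\,2\beta_1se^{s-1/2})$. Let $s_*\ge\frac12$ be the point where the two entries agree. Then $(\beta-0.58)/s\le2.42/s_*$, while

$$a_0s_*=\min\big(0.42s_*+e^{1/2-s_*},\ 0.756s_*+0.6e^{1/2-s_*}\big)\ge0.978 .$$

Since $2.48\times0.978>2.42$, the claim holds for $r\ge r_1$.

For $r\le r_1$, we have $\beta\le\beta_1$. By (19) and (22), also $\beta\le b(s)\equiv4.0945s+2.3705s^3$. The quantity $3.507s^{3/2}a(\beta)-\beta$ decreases with $\beta$. Therefore $\gamma_0\chi r^2-(\beta-0.58)\ge\min(F_1,F_2)$, where

$$F_1=3.507s^{3/2}\big(0.42+\tfrac23b\big)-b+0.58,\qquad F_2=3.507s^{3/2}(0.756+0.4b)-b+0.58 .$$

On $0<s\le\frac12$, both functions have second derivative greater than $5$. Indeed, by the arithmetic-geometric mean inequality, the $s^{3/2}$ and $s^{5/2}$ terms contribute more than $12.5$, while $b_{ss}<7.2$.

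At $s=0.25$ we have $F_1>0.0134$ and $|dF_1/ds|<0.248$. At $s=0.3$ we have $F_2>0.021$ and $|dF_2/ds|<0.025$. Hence both functions exceed $0.007$ throughout, and (23) is proved.

We now complete a square with the enclosed mass $m$, adapting the Bogomol'nyi-type argument [19] familiar from the one-dimensional soliton. Put $F=|f|$ and $\gamma=\gamma_0\chi$. Then $m'=Q(F^2-\bar q)$, and $m$ vanishes at both ends. We start from

$$0\le\int a_0\chi^2Q\Big(F'+\frac{\gamma mF}{2a_0\chi^2}\Big)^2=\int a_0\chi^2QF'^2+\frac12\int\gamma Qm\,(F^2)'+0.62\,\gamma_0\int m^2QF^2 .$$

In the last term, $QF^2=\bar qQ+m'$ and $\int m^2m'=0$. This cancellation is why no restriction on the amplitude is needed. Two integrations by parts give

$$\frac12\int\gamma Qm\,(F^2)'=-\frac12\int\gamma m'^2+\frac14\int(\gamma'+2\gamma z)'\,m^2 .$$

No boundary terms arise for smooth $u$ of compact support, and the resulting inequality extends to all $u$ by density.

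The derivative $(\gamma'+2\gamma z)'$ equals $-2\gamma_0x'/r_1$ for $r<r_1$ and $-2\gamma_0\Omega$ for $r>r_1$. It also has a negative delta function at $r_1$, which we may drop. Therefore

$$\int a_0\chi^2Q|f'|^2\ge\frac12\int\gamma m'^2+\frac{\gamma_0}2\int_0^{r_1}\Big(\frac{x'}{r_1}-1.24\bar qQ\Big)m^2+\frac{\gamma_0}2\int_{r_1}^\infty(\Omega-1.24\bar qQ)\,m^2. \tag{24}$$

Let $\bar q\le1.001$. The first bracket is positive by (18), since $x'/r_1\ge\frac43Q$. The second is at least a positive constant, by (16) and $\Omega\ge T>0.7$.

Finally, insert $|u|^2-Q=m'+(\bar q-1)Q$ into $\mathcal E$. By (23) and (24), the terms in $m'^2$ leave at least $\frac12\eta_0\int m'^2$. Since $\beta$ is bounded and $\int\rho^2<\infty$, the remaining terms cost at most $\frac14\eta_0\int m'^2+{\rm const}\cdot(\bar q-1)^2$. For $r\le r_1$ we have $m^2\le r\int m'^2$. Hence

$$\mathcal E\ge{\rm const}\cdot\int m^2-{\rm const}\cdot(\bar q-1)^2$$

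with positive constants, which proves (5).

## VI. Onset of Collapse

We first identify the critical point. Apply (5) to the stationary state at $\mu+\tau$, for which $\mathcal F=0$. Here $M-n=O(\tau^2)$, and $\mathcal D=O(\tau^3)$ because $dE=\mu\,dM$ along the branch. Moreover $m=-\tau Q\xi+O(\tau^2)$.

It follows that $M-n\le-{\rm const}\cdot\tau^2$, so every stationary point of $M(\mu)$ is a strict maximum. Since $M\to0$ at both ends of the branch, there is exactly one such point. It defines $N_c$.

On the part of the branch with larger $\mu$, we have $dM/d\mu<0$. These states are stable, and they realize every $N<N_c$. Since $dE/dM=\mu>0$ there, they have $NH<N_cH_c$.

To prove (A), suppose that $\mathcal D\le0$, and that $\theta=M-n$ satisfies $0<\theta\le\min(10^{-3}n,\,1/2C_1)$. Put

$$Z(t)=\bar q\int\phi Q-I(t)=\int\xi m .$$

Since $\xi$ is square integrable, (5) gives

$$\frac{d^2Z}{dt^2}\ge\theta+\eta_1Z^2,\qquad\eta_1>0 .$$

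Thus $Z$ is convex, and its interval of existence consists of at most two intervals of monotonicity. Consider one of them, with time reversed if necessary so that $Z$ increases from some value $Z_0$. With $y=Z-Z_0$, one integration gives

$$\Big(\frac{dy}{dt}\Big)^2\ge2y\Big(\theta+\frac{\eta_1y^2}{12}\Big).$$

The length of this interval is therefore at most

$$\int_0^\infty\frac{dy}{\sqrt{2y(\theta+\eta_1y^2/12)}}={\rm const}\cdot(\eta_1\theta)^{-1/4}.$$

This is the lifetime bound in (A). The renormalized critical state $u=\sqrt{\bar q}\,v$ is covered, because it has $\mathcal D=-\frac12(\bar q-1)^2np<0$.

To prove (B), let $\bar q>1$ and $\bar qE\le E_c$. The function $\tilde u(r,t)=u(\bar qr,\bar q^2t)$ has mass $n$ and energy $\bar qE$, and it solves the NLSE in the stiffer trap $\bar q^4r^2$. The extra potential adds $-2(\bar q^4-1)\int r\xi|\tilde u|^2\le0$ to $\mathcal F$. It also adds $(\bar q^4-1)\int r^2|\tilde u|^2$ to the energy. By (5) and $0\le\phi\le\frac12\kappa r^2$, the virial of $\tilde u$ obeys

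$$\frac12\frac{d^2I}{dt^2}\le-C(\bar q^4-1)\int r^2|\tilde u|^2\le-\frac{2C}\kappa(\bar q^4-1)\,I .$$

A positive function can satisfy this only on a bounded interval. If instead $M=n$ and $E<E_c$, then $d^2I/dt^2\le2C(E-E_c)<0$, with the same conclusion.

In all cases, it remains to check that the density diverges. The ordinary virial identity gives $\frac{d^2}{dt^2}\int r^2|u|^2\le8E$, so the trap energy stays bounded on a bounded interval. By fact 1, the kinetic energy diverges at both ends. Energy conservation then forces $\int|u|^4/r^2\to\infty$. Since $\int|u|^4/r^2\le M\sup|u/r|^2$, the peak density becomes infinite.

The exponent $\frac14$ is the one suggested by the saddle-node picture of Ref. [4], and is consistent with the diverging onset time found in Ref. [6]. We have proved it only as an upper bound on the lifetime.
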